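\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bphi}{\boldsymbol\phi}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of the law of the iterated logarithm for random multiplicative functions on integers with a large prime factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buraczewski and Iksanov recently studied the sum of a Rademacher random multiplicative function over the integers $n\le x$ with a prime factor larger than $x^{1/2}$. They showed that, when normalized by its conditional variance, it obeys the law of the iterated logarithm with the classical constants $\pm1$. We give a short proof of their theorem in which the only arithmetic input is the prime number theorem. An integration by parts in the prime signs replaces the ballot-type estimates, an elementary inequality confines the high-moment computation to well-separated points, and the interpolation does not need hypercontractivity. No result on multiplicative chaos is assumed.
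\end{abstract}

\section{Introduction and main result}

Attach to the primes independent random signs $f(p)$, each uniform on $\{-1,1\}$. The \emph{Rademacher random multiplicative function} is given by $f(n)=\prod_{p\mid n}f(p)$ for squarefree $n$ and by $f(n)=0$ otherwise. Write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$, and set
\[
M(x):=\sum_{n\le x}f(n),\qquad M^{>}(x):=\sum_{n\le x,\ P(n)>x^{1/2}}f(n),\qquad Q(x):=\sum_{x^{1/2}<p\le x}M(x/p)^2 .
\]
The letter $p$ is reserved for primes. An integer $n\le x$ has at most one prime factor above $x^{1/2}$, so that
\[
M^{>}(x)=\sum_{x^{1/2}<p\le x}f(p)M(x/p).
\]
Once the signs at the primes up to $x^{1/2}$ are known, this is a weighted sum of independent signs with variance $Q(x)$.

\subsection{A short survey of earlier work}

The almost sure (a.s.) behaviour of $M$ was first considered by Wintner \cite{Wintner}, who identified the exponent $1/2$. Hal\'asz \cite{Halasz} brought in conditioning on the small primes, and Lau, Tenenbaum and Wu \cite{LTW} refined his method to bound $M(x)/x^{1/2}$ by a power of $\log\log x$. The correct power is now known to be $1/4$. The lower bound is due to Harper \cite{Harper23}, and the upper bound to Durkan and Pearce-Crump \cite{DPC} and to Verreault \cite{Verreault}. For $M^{>}$, the upper bound had been obtained earlier by Mastrostefano \cite{Mastrostefano}.

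Buraczewski and Iksanov \cite{BI} found that the random normalization by $Q$ leads to an exact law of the iterated logarithm (LIL) for $M^>$. In \cite{BIfull} they extended their method to the full sum $M$. The hardest step in \cite{BI}, as in \cite{Harper23}, is to show that the sums at most pairs of points are nearly uncorrelated given the small primes. These covariances are essentially Fourier coefficients of the squared modulus of a random Euler product, an object which Harper \cite{Harper20} analysed using ideas from critical multiplicative chaos. Fourier decay for the critical Gaussian chaos itself is studied in \cite{AH,CCFG,Wong}.

\subsection{Main result}

Our purpose is to give a simpler proof of Theorem~1.1 in \cite{BI}, which reads as follows.

\begin{theorem}[Buraczewski and Iksanov]\label{thm:main}
Almost surely,
\[
\limsup_{x\to\infty}\frac{M^{>}(x)}{(2Q(x)\log\log Q(x))^{1/2}}=1
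\quad\text{and}\quad
\liminf_{x\to\infty}\frac{M^{>}(x)}{(2Q(x)\log\log Q(x))^{1/2}}=-1 .
\]
\end{theorem}

We shall work in the variable $s=\log x$. For $u\in\R$ and $s>0$, put
\[
m(u):=\e^{-u/2}M(\e^u),\qquad a_p(s):=p^{-1/2}m(s-\log p)\ind_{\{\log p>s/2\}},\qquad X(s):=\sum_pf(p)a_p(s),
\]
and let $\ba(s):=(a_p(s))_p\in\ell^2$. Then $X(s)=\e^{-s/2}M^>(\e^s)$ and $\|\ba(s)\|^2=\e^{-s}Q(\e^s)$. For $x>4$ we have $\#\{p:x/2<p\le x\}\le Q(x)\le x^2$, whence $\log\log Q(x)\sim\log\log x$. Thus Theorem~\ref{thm:main} says that the upper and lower limits of $X(s)/(\|\ba(s)\|(2\log s)^{1/2})$ are $1$ and $-1$ a.s.

\subsection{Discussion of the proof}

\paragraph{What is retained.}
The outer structure is that of \cite{BI}. The upper bound is proved on a grid and then interpolated, as in \cite{LTW,Mastrostefano}, with the help of the distance between coefficient vectors used in \cite{BI}. The lower bound follows Harper's plan \cite{Harper23}: select many weakly correlated sums and compare them with Gaussian variables. From \cite{Harper23} we also take the idea of counting large covariances by a high moment, averaged over the lag before the expectation is taken. The short window and the removal of unsuitable points in Section~\ref{sec:lower} come from \cite{BI}.

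\paragraph{The covariances.}
In \cite{Harper23,BI} the covariances are estimated by imposing two families of barriers on the partial Euler products, bounding the discarded part by ballot-type estimates under a tilted measure, and then estimating high moments at arbitrarily clustered points. We replace this by two short arguments.

First, almost all of the relevant spectral measure lies in short intervals each of which has very small mass (Lemma~\ref{lem:heavy}). This follows from one integration by parts formula, used with two different exponents. The estimate is relative to the total mass, so the true order of that mass is never needed. The computation is of the kind behind the Ghirlanda--Guerra identities \cite{GG}. Approximate integration by parts was applied to random Euler products by Arguin and Tai \cite{AT} and by Ouimet \cite{Ouimet}, in the study of overlaps.

Second, a high power of a sum of small terms is controlled by the products of \emph{distinct} terms (Lemma~\ref{lem:distinct}). This is a variant of an inequality of Gressman, Pierce, Roos and Yung \cite{GPRY}. It leaves only moments of unrestricted Euler products at well-separated points, which are easy to bound.

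\paragraph{The variance and the interpolation.}
The proof in \cite{BI} quotes Harper's sharp lower bound for the conditional variance \cite[Proposition~1]{Harper23}. We can afford to lose any power of $\log\log x$, and we prove such a bound directly (Lemma~\ref{lem:variance}). It is too weak to give the corollary of \cite{BI} on the scale $x^{1/2}(\log\log x)^{1/4}$, which we do not reprove. Finally, a single isometry turns all the coefficient vectors into functions on the line (Proposition~\ref{prop:approx}). It serves both halves of the proof and makes hypercontractivity and the bound of \cite{LTW} unnecessary.

\paragraph{Notation and standard facts.}
Throughout, $T$ tends to infinity along the powers of $2$, and $L:=\log T$. In particular, $\sum_TL^{-2}<\infty$. For a given $T$, only finitely many signs are involved. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if also $B\ll A$. Implied constants may depend on a fixed parameter $\varepsilon$, once it has been introduced. The norms of $\ell^2$ and $L^2(\R)$ are denoted by $\|\cdot\|$, the Lebesgue measure of a set by $|\cdot|$, and $\widehat g(t):=\int g(u)\e^{-\ii tu}\dd u$.

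The prime number theorem \cite[Theorem~6.9]{MV} gives, for some constants $c_0$ and $c>0$,
\begin{equation}\label{eq:pnt}
\sum_{\log p\le U}p^{-1}=\log U+c_0+O\big(\e^{-cU^{1/2}}\big),\qquad U\ge1/2 .
\end{equation}
For $U\ge1$, it follows that $\prod_{\log p\le U}(1+p^{-1})\asymp U$ and $\sum_{\log p\le U}p^{-1}(\log p)^j\ll U^j$ for $j=1,2$.

The variables $f(n)$ are orthogonal and bounded by $1$, so $\E[m(u)^2]\le1$. The same bound holds for
\[
m_T(u):=\e^{-u/2}\sum_{n\le \e^u,\ P(n)\le \e^T}f(n),
\]
which agrees with $m(u)$ for $u\le T$. Termwise integration of this finite sum shows that
\begin{equation}\label{eq:fourier}
\widehat m_T(t)=\frac1{1/2+\ii t}\prod_{\log p\le T}\big(1+f(p)p^{-1/2-\ii t}\big),\qquad \operatorname{Im}t\le0 .
\end{equation}
In particular, $\E|\widehat m_T(t)|^2\ll T/(1+t^2)$ for real $t$.

\section{Proof of Theorem~\ref{thm:main} -- the upper bound}\label{sec:upper}

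\begin{proposition}\label{prop:upper}
Almost surely, $\displaystyle\limsup_{s\to\infty}\frac{|X(s)|}{\|\ba(s)\|(2\log s)^{1/2}}\le1$.
\end{proposition}

We bound $X$ on a grid of about $T^{1+\varepsilon}$ points of $[T,2T]$ and reach all other points in two steps. This requires a lower bound for $\|\ba(s)\|$ and a modulus of continuity for $\ba$. Both are read off from the continuous counterpart of $\ba(s)$,
\[
A_s(v):=v^{-1/2}m(s-v)\ind_{\{v>s/2\}},\qquad v\in\R .
\]
The next two results are proved in Sections~\ref{sec:variance} and~\ref{sec:approx}, respectively.

\begin{lemma}\label{lem:variance}
We have $\displaystyle\PP\Big\{\frac1T\int_0^{T/2}m(u)^2\dd u<L^{-15}\Big\}\ll L^{-2}$.
\end{lemma}

\begin{proposition}\label{prop:approx}
There is a deterministic linear isometry $\iota:\ell^2\to L^2(\R)$ such that
\begin{equation}\label{eq:approx}
\E\Big[\sup_{T\le s\le2T}\|\iota\ba(s)-A_s\|^2\Big]\ll T^{-17}.
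\end{equation}
Moreover, $d(h):=\sup\{\|\ba(s)-\ba(s')\|:\ s,s'\in[T,2T],\ |s-s'|\le h\}$ satisfies
\begin{equation}\label{eq:modulus}
\E[d(h)^2]\ll h^{1/2},\qquad T^{-12}\le h\le1 .
\end{equation}
\end{proposition}

We also need two standard forms of Hoeffding's inequality.

\begin{lemma}\label{lem:hoeffding}
For all positive $s,s',\lambda,V$, we have $\PP\{|X(s)|>\lambda\|\ba(s)\|\}\le2\e^{-\lambda^2/2}$ and
\[
\PP\big\{|X(s)-X(s')|>\lambda,\ \|\ba(s)-\ba(s')\|^2\le V\big\}\le2\e^{-\lambda^2/(2V)} .
\]
\end{lemma}

\begin{proof}
The first bound is Hoeffding's inequality, applied conditionally on the signs with $\log p\le s/2$. For the second, note that $b_p:=a_p(s)-a_p(s')$ depends only on the signs at primes smaller than $p$. Since $\cosh x\le\e^{x^2/2}$, successive conditioning gives $\E\exp(\theta\sum_pf(p)b_p-\theta^2\sum_pb_p^2/2)\le1$. Now use Markov's inequality with $\theta=\pm\lambda/V$.
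\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\varepsilon\in(0,1)$. For $s\in[T,2T]$ we have $\|A_s\|^2\ge(2T)^{-1}\int_0^{T/2}m(u)^2\dd u$. By Lemma~\ref{lem:variance}, Proposition~\ref{prop:approx}, Markov's inequality and the Borel--Cantelli lemma, a.s.\ for all large $T$,
\begin{equation}\label{eq:environment}
\inf_{T\le s\le2T}\|\ba(s)\|\ge L^{-8},\qquad d(T^{-12})^2\le T^{-4},\qquad d(T^{-\varepsilon})^2\le T^{-\varepsilon/3}.
\end{equation}
As $M^>(x)$ and $Q(x)$ depend only on $\lfloor x\rfloor$, it is enough to consider the at most $\e^{2T}$ points $s\in[T,2T]$ for which $\e^s$ is an integer. Round $s$ down to a point $s'\in T+T^{-12}\mathbb Z$, and round $s'$ down to a point $s''\in T+T^{-\varepsilon}\mathbb Z$. Consider the inequalities
\[
|X(s)-X(s')|\le T^{-1},\quad |X(s')-X(s'')|\le T^{-\varepsilon/7},\quad |X(s'')|\le(1+\varepsilon)(2L)^{1/2}\|\ba(s'')\|.
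\]
By Lemma~\ref{lem:hoeffding}, the probability that \eqref{eq:environment} holds while one of them fails for some $s$ is
\[
\ll \e^{2T}\exp(-T^2/2)+T^{13}\exp(-T^{\varepsilon/21}/2)+T^{1+\varepsilon-(1+\varepsilon)^2},
\]
which is summable over $T$. On \eqref{eq:environment} we also have $\|\ba(s'')\|\le\|\ba(s)\|+2T^{-\varepsilon/6}$. Hence, a.s.\ for all large $T$ and all $s$ under consideration,
\[
|X(s)|\le(1+\varepsilon)(2L)^{1/2}\|\ba(s)\|+O(T^{-\varepsilon/7})\le(1+2\varepsilon)(2\log s)^{1/2}\|\ba(s)\| .
\]
It remains to let $\varepsilon\to0$ along a sequence.
\end{proof}

\section{Proof of Proposition~\ref{prop:approx}}\label{sec:approx}

{\sc Plan of the proof.} We spread each prime $p$ over a tiny interval close to $\log p$. The resulting error is governed by the local oscillation of $m$, which we estimate first. Put
\[
\delta:=T^{-20},\qquad m^*:=\sup_{u\le T+1}|m(u)|,\qquad \omega(u):=\sup_{|h|\le\delta}|m(u+h)-m(u)| .
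\]

\begin{lemma}\label{lem:oscillation}
We have $\E[(m^*)^2]\ll T^3$ and $\E\int_{-\infty}^T\omega(u)^2\dd u\ll\delta T^3$.
\end{lemma}

\begin{proof}
The Rademacher--Menshov inequality \cite[Theorem~2.3.1]{Stout} states that orthogonal random variables $\xi_1,\dots,\xi_n$ satisfy $\E\max_{j\le n}(\xi_1+\dots+\xi_j)^2\ll(\log 2n)^2\sum_j\E\xi_j^2$. It gives $\E\sup_{j-1\le u\le j}m(u)^2\ll T^2$ for $1\le j\le T+1$, and the first claim follows.

Next, $\omega(u)=0$ for $u<-1$, and
\[
m(u+h)-m(u)=(1-\e^{h/2})m(u+h)+\e^{-u/2}\big(M(\e^{u+h})-M(\e^u)\big).
\]
For $-1\le u\le T$, the same inequality therefore yields
\[
\E[\omega(u)^2]\ll\delta^2T^3+T^2\e^{-u}\,\#\{n:|\log n-u|\le\delta\}.
\]
The integral of the right-hand side over $[-1,T]$ is $\ll\delta^2T^4+\delta T^2\sum_{n\le\e^{T+1}}n^{-1}\ll\delta T^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $\lambda_p:=\exp(\sum_{p'\le p}1/p'-c_0)$, the sum being over primes, and let $J_p:=(\e^{-1/p}\lambda_p,\lambda_p]$. These intervals partition $(\e^{-c_0},\infty)$, and $\int_{J_p}v^{-1}\dd v=1/p$. Hence
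\[
(\iota\mathbf b)(v):=\sum_pb_p\,(p/v)^{1/2}\ind_{J_p}(v),\qquad\mathbf b=(b_p)_p\in\ell^2,
\]
defines an isometry. For $v\in J_p$ we have $(\iota\ba(s))(v)=v^{-1/2}m(s-\log p)\ind_{\{\log p>s/2\}}$ and, by \eqref{eq:pnt}, $|v-\log p|\ll v^{-21}$.

Let $s\in[T,2T]$, with $T$ large. If $v\le T/3$, then $\iota\ba(s)$ and $A_s$ both vanish at $v$. Otherwise $|v-\log p|\le\delta$, so that
\[
|(\iota\ba(s))(v)-A_s(v)|\le\omega(s-v)\ind_{\{v>s/2\}}+m^*\ind_{\{|v-s/2|\le\delta\}}.
\]
Thus the supremum in \eqref{eq:approx} is at most $2\int_{-\infty}^T\omega(u)^2\dd u+4\delta(m^*)^2$, and Lemma~\ref{lem:oscillation} proves \eqref{eq:approx}.

In view of \eqref{eq:approx}, it suffices to prove \eqref{eq:modulus} with $A_s$ in place of $\ba(s)$. In the definition of $A_s$ we may replace $m$ by $m_T$. Write $m_T=m_{\rm lo}+m_{\rm hi}$, where $\widehat m_{\rm lo}$ is the restriction of $\widehat m_T$ to $|t|\le h^{-1/2}$. For $|s-s'|\le h$,
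\[
T\|A_s-A_{s'}\|^2\ll\|m_{\rm hi}\|^2+\|m_{\rm lo}(\cdot+s-s')-m_{\rm lo}\|^2+h\sup_u|m_{\rm lo}(u)|^2,
\]
the last term accounting for the points between $s/2$ and $s'/2$. By Plancherel's theorem, the second term is at most $h\|m_T\|^2$. By Fourier inversion and the Cauchy--Schwarz inequality, the third is at most $h^{1/2}\|m_T\|^2$. Finally, \eqref{eq:fourier} gives $\E\|m_T\|^2\ll T$ and $\E\|m_{\rm hi}\|^2\ll Th^{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- the lower bound}\label{sec:lower}

\subsection{The strategy}

From now on, $\varepsilon\in(0,1/10)$ is fixed.

\begin{proposition}\label{prop:lower}
With high probability, there is an $s\in[T,2T]$ such that
\[
X(s)>(1-4\varepsilon)(2L)^{1/2}\|\ba(s)\|.
\]
The same is true for $-X$.
\end{proposition}

Events whose probabilities tend to $1$ occur infinitely often a.s., and $\log s\sim L$ on $[T,2T]$. Since $\varepsilon$ is arbitrary, Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove Theorem~\ref{thm:main}.

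We look for $s$ in the window $[T,T+T^{1-\varepsilon}]$. There the functions $A_s$ are close to the translates $g(s-\cdot)$ of one random function,
\[
g(u):=\psi(u)m(u),\qquad\text{where}\quad\psi(u):=(T-u)^{-1/2}\ind_{[0,T/2)}(u).
\]
Consequently, the conditional covariances are close to the values of the even function
\[
C(h):=\int_\R g(u)g(u+h)\dd u .
\]
By Lemma~\ref{lem:variance},
\begin{equation}\label{eq:C0}
C(0)=\|g\|^2\ge L^{-15}\quad\text{w.h.p.}
\end{equation}
We shall see that $|C(h)|$ is rarely comparable with $C(0)$. This allows us to select about $T^{1-2\varepsilon}$ nearly uncorrelated sums, the largest of which has the required size.

\subsection{Auxiliary results}

The following proposition is the core of the argument. Its proof occupies Sections~\ref{sec:prep} and~\ref{sec:cov}.

\begin{proposition}\label{prop:cov}
With high probability, the set $\mathcal B:=\{h\in[-T,T]:|C(h)|>\varepsilon C(0)\}$ satisfies $|\mathcal B|\le T^\varepsilon$.
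\end{proposition}

The next lemma is a routine combination of Lindeberg's replacement method with Slepian's inequality; compare Section~2.1 of \cite{Harper23}.

\begin{lemma}\label{lem:max}
Let $\mathbf c_1,\dots,\mathbf c_n\in\ell^2$ be deterministic, finitely supported unit vectors. Assume that $|c_{i,p}|\le\gamma$ for all $i,p$, and that $\langle\mathbf c_i,\mathbf c_j\rangle\le\rho$ for $i\ne j$, where $0<\rho<1$. Let $\eta_0,\dots,\eta_n$ be independent standard normal variables. Then, for every $\lambda\in\R$,
\[
\PP\Big\{\max_{i}\sum_pc_{i,p}f(p)\le\lambda\Big\}\le\PP\Big\{\rho^{1/2}\eta_0+(1-\rho)^{1/2}\max_{1\le i\le n}\eta_i\le\lambda+1\Big\}+O(n^3\gamma).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\varphi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The third-order partial derivatives of $\Phi(\mathbf x):=\prod_{i\le n}\varphi(x_i-\lambda)$ are bounded by an absolute constant. Evaluate $\Phi$ at the vector of our $n$ sums, and replace the signs, one at a time, by independent standard normal variables. The first two moments match, so by Taylor's formula the expectation changes in total by
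\[
\ll\sum_p\Big(\sum_i|c_{i,p}|\Big)^3\le n^2\sum_{i,p}|c_{i,p}|^3\le n^3\gamma.
\]
Afterwards, the expectation is at most the probability that $n$ standard normal variables with correlations at most $\rho$ all lie below $\lambda+1$. By Slepian's inequality \cite{Slepian}, this probability does not decrease when all the correlations are raised to $\rho$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Put $H:=T^{1-\varepsilon}$ and $\ell:=(T+H)/2$, and let $\mathcal H$ be the $\sigma$-algebra generated by the signs with $\log p\le\ell$. For $s\in[T,T+H]$, let $a_p^+(s):=a_p(s)\ind_{\{\log p>\ell\}}$ and $X^+(s):=\sum_pf(p)a_p^+(s)$. The function $g$, the vector $\ba(s)$ and the error
\[
r(s):=|X(s)-X^+(s)|+\|\ba(s)-\ba^+(s)\|+\|\iota\ba(s)-g(s-\cdot)\|
\]
are $\mathcal H$-measurable. Each of the first two terms of $r(s)$ has second moment at most $\sum_{T/2<\log p\le\ell}p^{-1}\ll T^{-\varepsilon}$. Also,
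\[
\E\|A_s-g(s-\cdot)\|^2\le\int_0^{s/2}\big((s-u)^{-1/2}-\psi(u)\big)^2\dd u\ll T^{-\varepsilon}.
\]
Together with \eqref{eq:approx}, this gives $\E[r(s)^2]\ll T^{-\varepsilon}$. Hence the complement of $\mathcal G:=\{s\in[T,T+H]:r(s)\le L^{-10}\}$ in the window has expected measure $o(H)$. By \eqref{eq:C0}, Proposition~\ref{prop:cov} and Lemma~\ref{lem:oscillation}, the $\mathcal H$-measurable event
\[
|\mathcal G|\ge H/2,\qquad \|g\|^2\ge L^{-15},\qquad|\mathcal B|\le T^\varepsilon,\qquad\sup_{u\le\ell}|m(u)|\le T^2
\]
holds w.h.p. We condition on $\mathcal H$ and assume that this event occurs. The estimates below are uniform on it.

Let $n:=\lceil T^{1-2\varepsilon}/3\rceil$. Since $(n-1)|\mathcal B|<|\mathcal G|$, we can choose $s_1,\dots,s_n\in\mathcal G$ one after another so that $s_i-s_j\notin\mathcal B$ for $i\ne j$. We have $r(s_i)=o(\|g\|)$, and therefore
\[
\|\ba^+(s_i)\|\sim\|\ba(s_i)\|\sim\|g\|,\qquad\langle\ba^+(s_i),\ba^+(s_j)\rangle=C(s_i-s_j)+o(\|g\|^2).
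\]
Moreover, $|a_p^+(s_i)|\le T^2\e^{-T/4}$. For large $T$, Lemma~\ref{lem:max} thus applies to the vectors $\ba^+(s_i)/\|\ba^+(s_i)\|$, with $\rho=2\varepsilon$ and $\gamma=\e^{-T/5}$. Now $\max_{1\le i\le n}\eta_i/(2\log n)^{1/2}\to1$ in probability, and $\log n\sim(1-2\varepsilon)L$. Hence, with conditional probability $1-o(1)$, some $i$ satisfies
\[
X^+(s_i)>(1-3\varepsilon)(2L)^{1/2}\|\ba^+(s_i)\|.
\]
Since $r(s_i)=o(\|\ba(s_i)\|)$, the assertion for $X$ follows. For $-X$, apply Lemma~\ref{lem:max} to the opposite vectors.\qed

\section{Proof of Lemma~\ref{lem:variance}}\label{sec:variance}

\subsection{Standard estimates for Euler products}\label{sec:euler}

For $\sigma\in[0,1]$ and $t\in\R$, put
\[
\phi_p(t):=\log\left|\frac{1+p^{-1/2-\sigma-\ii t}}{1-p^{-1/2-\sigma-\ii t}}\right|=2p^{-1/2-\sigma}\cos(t\log p)+O(p^{-3/2}).
\]
Note that $\phi_p'(t)\ll p^{-1/2}\log p$. For $0\le U\le V$ and $\beta\in[1,2]$, define
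\[
G^{(\beta)}_{U,V}(t):=\prod_{U<\log p\le V}\frac{\exp(\beta f(p)\phi_p(t))}{\cosh(\beta\phi_p(t))},\qquad G_{U,V}:=G^{(1)}_{U,V}.
\]
The factors are independent, positive and of mean $1$. Checking both values of $f(p)$, we see that
\begin{equation}\label{eq:exponential}
\prod_{U<\log p\le V}\big|1+f(p)p^{-1/2-\sigma-\ii t}\big|^2=G_{U,V}(t)\prod_{U<\log p\le V}(1+p^{-1-2\sigma}).
\end{equation}
Estimates of the following kind are well known; see Section~2.3 of \cite{Harper23}.

\begin{lemma}\label{lem:euler}
Let $1\le U\le V$. The following statements hold with absolute constants.
\begin{itemize}
\item[\rm(a)] For all $t\in\R$, $\E[G_{0,U}(t)^2]+\E[G_{0,U}(t)^{-1}]\ll U^4$.
\item[\rm(b)] If $1/U\le t\le U^6$, then $\sum_{U<\log p\le V}\phi_p(t)^2=2\sum_{U<\log p\le V}p^{-1-2\sigma}+O(1)$.
\item[\rm(c)] If $k\ge2$ and $0<t_1<\dots<t_k\le U^6$, then
\[
\log\E\prod_{j=1}^kG^{(\beta)}_{U,V}(t_j)\le c_1\sum_{i<j}\min\Big(\log\frac{2V}U,\ \frac1{U(t_j-t_i)}\Big).
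\]
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the prime $p$ contributes the factors $1+\tanh^2\phi_p(t)$ and $\cosh^2\phi_p(t)$, respectively. Both are at most $\exp(\phi_p(t)^2)\le\exp(4/p+O(p^{-2}))$, so (a) follows from \eqref{eq:pnt}.

For $0<\xi\le2U^6$, partial summation from \eqref{eq:pnt} and the second mean value theorem give
\[
\sum_{U<\log p\le V}\frac{\cos(\xi\log p)}{p^{1+2\sigma}}=\int_U^V\frac{\e^{-2\sigma v}\cos(\xi v)}v\dd v+O(U^{-7})\ll\frac1{U\xi}.
\]
The sum is also trivially $O(\log(2V/U))$. We apply these bounds to
\[
\phi_p(t)\phi_p(t')=2p^{-1-2\sigma}\big(\cos((t-t')\log p)+\cos((t+t')\log p)\big)+O(p^{-2}),
\]
noting that $\sum_{\log p>U}p^{-2}\ll U^{-7}$. Taking $t'=t$ proves (b). For (c), put $x_j:=\beta\phi_p(t_j)$. Since $x^2/2-x^4/12\le\log\cosh x\le x^2/2$ for all real $x$, the prime $p$ contributes
\[
\log\cosh\Big(\sum_jx_j\Big)-\sum_j\log\cosh x_j\le\sum_{i<j}\big(x_ix_j+O(p^{-2})\big)
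\]
to the left-hand side. Summation over $p$ completes the proof.
\end{proof}

\subsection{A difference of two martingales}

As in \cite{Harper20,Harper23}, we pass to an Euler product slightly to the right of the critical line. As in \cite{Harper13}, we gain probability by using a growing range of $t$. The product is then bounded from below by a stopped martingale, which is a finite-difference version of the truncated derivative martingale familiar from branching random walks \cite{BK}.

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Put $\sigma:=L/T$, $\theta:=1/L$ and $K:=L^6$. Let $U_0$ be the power of $2$ in $[L,2L)$, and let $U_j:=2^jU_0$ for $0\le j\le n$, where $U_n=T$. Then $n\ll L$.

\smallskip\noindent{\sc Step 1.} Since $\sum_{\log p\le1/\sigma}(p^{-1}-p^{-1-2\sigma})\ll1$, we have $\prod_{\log p\le T}(1+p^{-1-2\sigma})\gg T/L$. Plancherel's theorem, \eqref{eq:fourier} at $t-\ii\sigma$ and \eqref{eq:exponential} yield
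\[
\int_0^\infty m_T(u)^2\e^{-2\sigma u}\dd u\gg\frac T{LK^2}\int_1^KG_{0,U_0}(t)G_{U_0,T}(t)\dd t .
\]
The range $u>T/2$ contributes at most $\e^{-\sigma T}/(2\sigma)=1/(2L)$ to the mean of the left-hand side. Its contribution is therefore at most $L$ with probability $1-O(L^{-2})$.

Let $E:=\{t\in[1,K]:G_{0,U_0}(t)\ge L^{-6}\}$. By Lemma~\ref{lem:euler}(a), each $t\in[1,K]$ lies outside $E$ with probability $O(L^{-2})$. Hence $|E|\ge K/2$ with probability $1-O(L^{-2})$. We condition on the signs with $\log p\le U_0$ and assume that $|E|\ge K/2$. It suffices to show that
\begin{equation}\label{eq:goal}
\PP\Big\{\int_EG_{U_0,T}(t)\dd t<\frac K{4L}\Big\}\ll L^{-2},
\end{equation}
because outside the three exceptional events we obtain $L+\int_0^{T/2}m(u)^2\dd u\gg TL^{-14}$.

\smallskip\noindent{\sc Step 2.} For $t\in E$, put
\[
G_j(t):=G_{U_0,U_j}(t),\qquad\widetilde G_j(t):=G^{(1+\theta)}_{U_0,U_j}(t),\qquad Y_j(t):=G_j(t)-\e^{-\theta}\widetilde G_j(t).
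\]
Let $\tau=\tau(t)$ be the first $j\le n$ with $Y_j(t)\le0$, and let $\tau=n$ if there is none. In either case,
\begin{equation}\label{eq:minorant}
G_{U_0,T}(t)\ge Y_\tau(t).
\end{equation}
Differentiation in $x$ shows that $\log\cosh(\beta x)-\beta\log\cosh x\le\beta(\beta-1)x^2/2$ for $\beta\ge1$. With Lemma~\ref{lem:euler}(b), this gives $\widetilde G_j\ge G_j^{1+\theta}(c_2U_j)^{-\theta(1+\theta)}$ for an absolute constant $c_2$. If $j<\tau$, then $\widetilde G_j<\e^\theta G_j$, and so $G_j<\e(c_2U_j)^{1+\theta}$. As $U_j^\theta\le\e$, we conclude that
\begin{equation}\label{eq:beforetau}
G_j(t)+\widetilde G_j(t)\ll U_j\qquad\text{for }j<\tau(t).
\end{equation}

\smallskip\noindent{\sc Step 3.} The variable $\int_E(G_\tau(t)-1)\dd t$ is the sum of the martingale differences
\[
\Delta_j:=\int_E\ind_{\{\tau(t)>j\}}G_j(t)\big(G_{U_j,U_{j+1}}(t)-1\big)\dd t,\qquad0\le j<n.
\]
By \eqref{eq:beforetau}, $0\le\E[\ind_{\{\tau(t)>j,\,\tau(t')>j\}}G_j(t)G_j(t')]\ll U_j\,\E[G_j(t)]=U_j$. By Lemma~\ref{lem:euler}(c), the covariance of $G_{U_j,U_{j+1}}(t)$ and $G_{U_j,U_{j+1}}(t')$ is bounded from above by a constant multiple of $\min(1,(U_j|t-t'|)^{-1})$. Therefore, by independence,
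\[
\E[\Delta_j^2]\ll\int_1^K\!\!\int_1^K\min\big(U_j,|t-t'|^{-1}\big)\dd t\dd t'\ll KL .
\]
The same argument applies to $\widetilde G$. Thus $\int_EY_\tau(t)\dd t$ has mean $(1-\e^{-\theta})|E|\ge K/(3L)$ and variance $O(KL^2)$. By Chebyshev's inequality, it is smaller than $K/(4L)$ with probability $O(L^4/K)=O(L^{-2})$. In view of \eqref{eq:minorant}, this proves \eqref{eq:goal}.
\end{proof}

\section{Preparation for the proof of Proposition~\ref{prop:cov}}\label{sec:prep}

We first approximate $C$ by the cosine transform of a random measure $\mu$ in which the small and the large primes appear as independent factors. We then show that short intervals of appreciable mass carry a negligible proportion of $\mu$. The section ends with the inequality that will handle the remaining intervals.

From now on, the notation of Section~\ref{sec:euler} is used with $\sigma=0$, and
\[
N:=\lceil T^{\varepsilon/10}\rceil,\qquad G:=G_{0,N^2}.
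\]
A prime is called \emph{small} if $\log p\le N^2$.

\subsection{The spectral measure}

\begin{lemma}\label{lem:spectral}
There is a continuous random function $W\ge0$, independent of the signs at the small primes, with the following properties.
\begin{itemize}
\item[\rm(a)] For all $t\in\R$, $\E[W(t)]\ll L^2/(1+t^2)$.
\item[\rm(b)] There is an absolute constant $B>0$ such that, for large $T$, $2\le k\le L$ and any $t_1,\dots,t_k\in[1/N,N)$ at mutual distances at least $N^{-2}$,
\[
\E\prod_{j=1}^kW(t_j)\le L^{Bk}\prod_{j=1}^k\frac1{1+t_j^2}.
\]
\item[\rm(c)] Let $\mu(\mathrm dt):=G(t)W(t)\ind_{[1/N,N)}(t)\dd t$ and $Z:=\mu(\R)$. With high probability,
\begin{equation}\label{eq:spectral}
\sup_{h\in\R}\Big|C(h)-\int\cos(th)\,\mu(\mathrm dt)\Big|\le L^{-17}\quad\text{and}\quad L^{-16}\le Z\le L^3 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The function $\psi$ has integral $O(T^{1/2})$ and total variation $O(T^{-1/2})$, so $|\widehat\psi(\xi)|\ll T^{-1/2}\min(T,1/|\xi|)$. Define $\psi_1$ by restricting $\widehat\psi$ to $|\xi|\le T^{-1/2}$. Then
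\begin{equation}\label{eq:psi}
\int|\widehat\psi_1(\xi)|\dd\xi\ll LT^{-1/2},\qquad\|\psi-\psi_1\|^2\ll T^{-1/2}.
\end{equation}
Factor \eqref{eq:fourier} as $\widehat m_T=SF$, where $F$ is the product over $N^2<\log p\le T$, and $S$ is the product over the small primes divided by $1/2+\ii t$. Put
\[
R(t):=\frac1{2\pi}\int\widehat\psi_1(\xi)F(t-\xi)\dd\xi,\qquad W(t):=\frac{|R(t)|^2}{\pi(1/4+t^2)}\prod_{\log p\le N^2}(1+p^{-1}).
\]
By \eqref{eq:exponential}, $GW=|SR|^2/\pi$. Let $\kappa$ be the probability measure with density proportional to $|\widehat\psi_1|$. The Cauchy--Schwarz inequality, \eqref{eq:psi} and \eqref{eq:exponential} give
\[
W(t)\ll\frac{L^2}{1+t^2}\int G_{N^2,T}(t-\xi)\,\kappa(\mathrm d\xi).
\]
This proves (a). In (b), shifts by at most $T^{-1/2}$ leave the points in $(0,2N)$ and at mutual distances at least $N^{-2}/2$. By Lemma~\ref{lem:euler}(c), the product of the values of $G_{N^2,T}$ at the shifted points has mean at most $\exp(2c_1\sum_{i<j}(j-i)^{-1})\le k^{O(k)}$. This proves (b).

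For (c), we approximate $\widehat g$ in three steps. First, $g=\psi m_T$, so \eqref{eq:psi} gives $\E\|g-\psi_1m_T\|^2\ll T^{-1/2}$. Second,
\[
\widehat{\psi_1m_T}(t)-S(t)R(t)=\frac1{2\pi}\int\widehat\psi_1(\xi)\big(S(t-\xi)-S(t)\big)F(t-\xi)\dd\xi .
\]
By orthogonality, the derivative of the product over the small primes has second moment $\sum_n(\log n)^2/n$, where $n$ runs over the squarefree products of small primes. This is at most
\[
\prod_{\log p\le N^2}(1+p^{-1})\bigg(\sum_{\log p\le N^2}\frac{(\log p)^2}p+\Big(\sum_{\log p\le N^2}\frac{\log p}p\Big)^2\bigg)\ll N^6 .
\]
Hence $\E|S'(t)|^2\ll N^6/(1+t^2)$. Also, $F$ is independent of $S$, and $\E|F(t)|^2\ll T/N^2$. Minkowski's inequality and \eqref{eq:psi} now yield $\E\|\widehat{\psi_1m_T}-SR\|^2\ll L^2N^4/T$. Third, by (a), the integral of $|SR|^2$ over $(0,\infty)\setminus[1/N,N)$ has mean $O(L^2/N)$. Altogether,
\[
\E\int_0^\infty\big|\widehat g(t)-S(t)R(t)\ind_{[1/N,N)}(t)\big|^2\dd t\ll L^2/N .
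\]
Since $g$ is real, $C(h)=\pi^{-1}\int_0^\infty|\widehat g(t)|^2\cos(th)\dd t$. Moreover, $\E Z\ll L^2$ by (a). By the Cauchy--Schwarz inequality, the supremum in \eqref{eq:spectral} therefore has mean $O(L^2N^{-1/2})$. Markov's inequality gives both upper bounds in \eqref{eq:spectral}. The lower bound for $Z$ follows from \eqref{eq:C0} on taking $h=0$.
\end{proof}

\subsection{Integration by parts}

Partition $[1/N,N)$ into the \emph{cells} $[jN^{-2},(j+1)N^{-2})$, where $N\le j<N^3$. The letter $I$ always denotes a cell.

\begin{lemma}\label{lem:heavy}
For every fixed $D>0$, with high probability, $\displaystyle\sum_{I:\ \mu(I)>L^{-D}}\mu(I)\le\varepsilon Z/2$.
\end{lemma}

\begin{proof}
Put $w_I:=\mu(I)/(Z+L^{-16})$, so that $\sum_Iw_I\le1$. We shall prove that
\begin{equation}\label{eq:weights}
\theta\,\E\sum_Iw_I^{1+\theta}\ll L^{-1/5},\qquad0<\theta\le1 .
\end{equation}
This suffices. Indeed, take $\theta=1/\log L$. On the event \eqref{eq:spectral}, a cell with $\mu(I)>L^{-D}$ has $w_I\ge L^{-D-4}$, whence $\mu(I)/Z\le2w_I\le2\e^{D+4}w_I^{1+\theta}$. The lemma then follows from \eqref{eq:weights} and Markov's inequality.

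Consider the vectors $\mathbf f:=(f(p))$ and $\bphi(t):=(\phi_p(t))$, indexed by the small primes. Let $\bphi_I$ be the value of $\bphi$ at the left endpoint of $I$. Then
\begin{equation}\label{eq:vectors}
\|\bphi_I\|^2\asymp L\quad\text{and}\quad\|\bphi(t)-\bphi_I\|\ll1\quad\text{for }t\in I .
\end{equation}
Here the lower bound for $\|\bphi_I\|^2$ is Lemma~\ref{lem:euler}(b) with $U=N$ and $V=N^2$. The upper bounds follow from $\phi_p\ll p^{-1/2}$ and from $\|\bphi'(t)\|^2\ll\sum_{\log p\le N^2}(\log p)^2/p\ll N^4$. Put
\[
\overline\bphi:=\sum_Iw_I\bphi_I,\qquad\zeta_I:=\langle\mathbf f,\bphi_I\rangle-\|\bphi_I\|^2 .
\]

\smallskip\noindent{\sc Step 1.} We claim that
\begin{equation}\label{eq:zeta}
\E\sum_Iw_I|\zeta_I|\ll L^{1/2}\log L .
\end{equation}
Let $\lambda=\pm L^{-1/2}$ and $t\in I$. We have $\log\cosh(x+y)-\log\cosh x\le y\tanh x+y^2/2$ and $\tanh\phi_p=\phi_p+O(p^{-3/2})$. Together with \eqref{eq:vectors}, these give
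\[
\log\E\big[G(t)\e^{\lambda\zeta_I}\big]\le\lambda\langle\bphi(t)-\bphi_I,\bphi_I\rangle+\lambda^2\|\bphi_I\|^2/2+O(1)=O(1).
\]
Since $w_I\le L^{16}\mu(I)$ and $W$ is independent of $\mathbf f$, Lemma~\ref{lem:spectral}(a) yields
\[
\E\sum_Iw_I\exp(L^{-1/2}|\zeta_I|)\ll L^{18}.
\]
Now \eqref{eq:zeta} follows from the inequality $x\le18\log L+L^{-18}\e^x$.

\smallskip\noindent{\sc Step 2.} We claim that, uniformly in $q\in[1,2]$,
\begin{equation}\label{eq:ibp}
\E\sum_Iw_I^q\zeta_I=(q-1)\,\E\sum_Iw_I^q\|\bphi_I\|^2-q\,\E\sum_Iw_I^q\langle\bphi_I,\overline\bphi\rangle+O(L^{1/2}).
\end{equation}
Condition on $W$ and ignore any cell on which $W$ vanishes identically. The formula $G(t)=\exp\langle\mathbf f,\bphi(t)\rangle/\prod_p\cosh\phi_p(t)$ makes each $w_I$ a smooth positive function of a real vector $\mathbf f$. Write $\partial_p$ for the derivative in the coordinate $f(p)$. For $j=1,2$,
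\[
\partial_p^j\mu(I)=\int_I\phi_p(t)^j\,\mu(\mathrm dt)\ll p^{-j/2}\mu(I),
\]
and likewise with $Z$ in place of $\mu(I)$. Hence $\partial_p^jw_I^q\ll p^{-j/2}w_I^q$. In particular, $w_I^q$ changes by a bounded factor as $f(p)$ runs over $[-1,1]$. By \eqref{eq:vectors}, we also have
\[
\nabla w_I^q=q\,w_I^q\Big(\frac{\int_I\bphi\dd\mu}{\mu(I)}-\frac{\int\bphi\dd\mu}{Z+L^{-16}}\Big)=q\,w_I^q\big(\bphi_I-\overline\bphi+\mathbf r_I\big),\qquad\|\mathbf r_I\|\ll1 .
\]
For a uniform sign $\xi$ and a smooth function $\varphi$,
\[
\big|\E[\xi\varphi(\xi)]-\E[\varphi'(\xi)]\big|=\frac12\Big|\int_{-1}^1\varphi'(x)\dd x-\varphi'(1)-\varphi'(-1)\Big|\le\max_{[-1,1]}|\varphi''| .
\]
Consequently, $\E[f(p)w_I^q]=\E[\partial_pw_I^q]+O(p^{-1}\E w_I)$. Multiply this by the $p$th coordinate of $\bphi_I$ and sum over $p$. Since $\sum_pp^{-3/2}<\infty$ and $\|\bphi_I\|\ll L^{1/2}$, we obtain
\[
\E\big[w_I^q\langle\mathbf f,\bphi_I\rangle\big]=q\,\E\big[w_I^q\big(\|\bphi_I\|^2-\langle\bphi_I,\overline\bphi\rangle\big)\big]+O(L^{1/2}\E w_I).
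\]
Summing over $I$ and averaging over $W$ proves \eqref{eq:ibp}.

\smallskip\noindent{\sc Step 3.} By \eqref{eq:zeta}, the left-hand side of \eqref{eq:ibp} is $O(L^{1/2}\log L)$ for every $q\in[1,2]$. The choice $q=1$ shows that $\E\|\overline\bphi\|^2\ll L^{1/2}\log L$. The choice $q=1+\theta$, combined with \eqref{eq:vectors}, then gives
\[
\theta L\,\E\sum_Iw_I^{1+\theta}\ll L^{1/2}\log L+L^{1/2}\,\E\|\overline\bphi\|\ll L^{4/5},
\]
which is \eqref{eq:weights}.
\end{proof}

\subsection{Products of distinct terms}

The next inequality is a version of \cite[Proposition~2]{GPRY} suited to large $k$. See also \cite{Zhang} for the dependence on $k$ in the associated square function estimates.

\begin{lemma}\label{lem:distinct}
For every finite family $(z_i)$ of real numbers and every even $k\ge2$,
\[
\Big(\sum_iz_i\Big)^k\le2\sum_{i_1,\dots,i_k\ \mathrm{distinct}}z_{i_1}\cdots z_{i_k}+\Big(12k^3\sum_iz_i^2\Big)^{k/2}.
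\]
\end{lemma}

\begin{proof}
Put $z:=\sum_iz_i$ and $v:=\sum_iz_i^2$; we may assume that $v>0$. Let $\Sigma$ be the sum over distinct indices, so that $\Sigma/k!$ is the coefficient of $\lambda^k$ in $\prod_i(1+\lambda z_i)$. Put $\rho:=\max(|z|,(12k^3v)^{1/2})$. On the circle $|\lambda|=k/\rho$ we have $|\lambda z|\le k$ and $|\lambda|^2v\le1/(12k)$. Since $|\log(1+x)-x|\le|x|^2$ for complex $|x|\le1/2$, on this circle
\[
\Big|\prod_i(1+\lambda z_i)-\e^{\lambda z}\Big|\le\e^k\big(\e^{1/(12k)}-1\big)\le\frac{\e^k}{6k}.
\]
Cauchy's estimate and the bound $k!\le\e k(k/\e)^k$ give
\[
|\Sigma-z^k|\le k!\Big(\frac\rho k\Big)^k\frac{\e^k}{6k}\le\frac{\rho^k}2\le\frac{z^k+(12k^3v)^{k/2}}2 ,
\]
and the lemma follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:cov}}\label{sec:cov}

With $B$ as in Lemma~\ref{lem:spectral}, let $k$ be the largest even integer such that $L^{(B+18)k}\le N$. Put $\alpha:=\varepsilon/(20(B+18))$ and $D:=41+2/\alpha$. For large $T$ we have $2\le k\le L$ and $L^k\ge T^\alpha$.

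Split the cells $[jN^{-2},(j+1)N^{-2})$ of mass at most $L^{-D}$ into two families according to the parity of $j$, and let $\mathcal I$ be either family. Put
\[
z_I(h):=\int_I\cos(th)\,\mu(\mathrm dt),\qquad z(h):=\sum_{I\in\mathcal I}z_I(h).
\]
We estimate the $k$th moment of $z(h)$ with respect to the weight $\chi(h):=\exp(-h^2/(2T^2))$. Since $\widehat\chi\ge0$,
\[
\mathcal K(\mathbf t):=\int_\R\chi(h)\prod_{j=1}^k\cos(t_jh)\dd h=2^{-k}\sum_{\pm}\widehat\chi(\pm t_1\pm\dots\pm t_k)\ge0,\qquad\mathbf t\in\R^k .
\]
Let $\Lambda$ be the integral of $\mathcal K$, with respect to $\mu^{\otimes k}$, over all tuples whose coordinates are at mutual distances at least $N^{-2}$. Points in distinct cells of $\mathcal I$ are separated in this way. On the event \eqref{eq:spectral} we also have $\sum_{I\in\mathcal I}z_I(h)^2\le L^{-D}Z\le L^{3-D}$. Lemma~\ref{lem:distinct} and the positivity of $\mathcal K$ therefore give
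\begin{equation}\label{eq:moment}
\int_\R\chi(h)z(h)^k\dd h\le2\Lambda+3T(12L^{6-D})^{k/2}\quad\text{w.h.p.}
\end{equation}

The variable $\Lambda$ involves no restriction on the masses of the cells, so its conditional mean is easy to bound. Put
\[
\Gamma(h):=\int_0^\infty\frac{G(t)}{1+t^2}\cos(th)\dd t .
\]
By Lemma~\ref{lem:spectral}(b) and, once more, the positivity of $\mathcal K$,
\[
\E[\Lambda\mid\mathbf f]\le L^{Bk}\int_{(0,\infty)^k}\mathcal K(\mathbf t)\prod_{j=1}^k\frac{G(t_j)}{1+t_j^2}\dd\mathbf t=L^{Bk}\int_\R\chi(h)\Gamma(h)^k\dd h\le L^{Bk}\,\Gamma(0)^{k-2}\|\Gamma\|^2 ,
\]
where $\mathbf f$ is again the vector of signs at the small primes. We have $\E[\Gamma(0)]=\pi/2$, while Plancherel's theorem and Lemma~\ref{lem:euler}(a) give $\E\|\Gamma\|^2\ll N^8$. Three applications of Markov's inequality show that, w.h.p.,
\[
\Gamma(0)\le L,\qquad\|\Gamma\|^2\le LN^8,\qquad\Lambda\le L\,\E[\Lambda\mid\mathbf f]\le L^{(B+1)k}N^8 .
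\]
Since $\chi\ge1/2$ on $[-T,T]$, it follows from \eqref{eq:moment} that, w.h.p.,
\[
\big|\{h\in[-T,T]:|z(h)|>L^{-17}\}\big|\ll L^{(B+18)k}N^8+T(12L^{40-D})^{k/2}\le N^9+TL^{-k/\alpha}\le N^9+1 .
\]
The right-hand side is $o(T^\varepsilon)$.

Finally, let $h\in[-T,T]$ lie outside the exceptional sets of both families. By \eqref{eq:C0}, \eqref{eq:spectral} and Lemma~\ref{lem:heavy}, w.h.p.\ every such $h$ satisfies
\[
|C(h)|\le3L^{-17}+\varepsilon Z/2\le4L^{-17}+\varepsilon C(0)/2\le\varepsilon C(0).
\]
Hence $|\mathcal B|\le T^\varepsilon$ w.h.p. This proves Proposition~\ref{prop:cov} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
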